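# Learning dissipative multi-time quantum processes in strategy distance from temporal classical shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal classical shadows estimate the low-weight observables of a multi-time quantum process, but the response to coherent control has high weight. We show that the same data determine the entire process when its environment dissipates. For a $k$-step process on a $d$-level system with memory time $\xi$, we construct a physical process tensor that predicts every adaptive quantum experiment to error $\varepsilon$. The construction uses $(k/\varepsilon)^{O(\xi\log d)}$ runs of local randomised instruments and a sequence of semidefinite programs. It needs no bound on the environment's dimension and no invertibility condition. The exponent is optimal up to a constant factor, even among adaptive protocols with unlimited quantum memory. For arbitrarily large environments with local noise rate $p$ and interaction range $r$, we find a sharp worst-case threshold: learning is polynomial if $r(1-p)<1$ and can be exponential if $r(1-p)>1$.

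## 1 Introduction

A model of temporally correlated noise should predict what a device does under control sequences that have not yet been run. Process tensors, or quantum combs, contain these predictions [1, 2]. Their size grows exponentially with the number of steps, so learning them efficiently requires some structure.

White, Hollenberg, Hill and Modi [3] extended classical shadows [4] to process tensors. Their protocol estimates observables at a cost exponential in the number of legs involved. They also joined short marginals into a long process by the method of Ref. [5], and tested the result on hardware without a global error bound. They stressed that leaving the system alone already has high weight, and asked how to reach quantities such as $\langle X\Phi^+\cdots\Phi^+Y\rangle$, where $\Phi^+$ is the identity channel.

Rigorous reconstruction from marginals is known for *states*. It holds under a condition on singular values [6], or when conditional mutual information decays [7, 8]. Such decay follows from a forgetful component in the generating channels [9, 10]. The closest result to ours is that of Liu and Wild [8], who learn the Choi state of a one-dimensional channel in trace distance with polynomially many samples. This is an average-case guarantee, and they note that conversion to worst-case error can cost an exponential factor. We show in Sec. 5.1 that their hypothesis cannot give an efficient worst-case guarantee.

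For processes, recovery bounds are known relative to a chosen probing instrument [11]. Regret bounds are known for a classical agent facing a finite quantum memory that can be inferred from the measurement statistics [12]. Classically, learning from short windows rests on the stability of Bayesian filters [13]. That argument conditions on the observed history, which a coherent experiment does not provide.

In this paper we prove a guarantee in *strategy distance*, the largest error over all adaptive experiments with quantum memory. Our hypothesis is that the environment occasionally loses its memory, at times that the experimenter can neither see nor choose. To our knowledge, this is the first polynomial-time guarantee in this distance for dissipative environments of unrestricted size. It uses exactly the data collected in Ref. [3].

Section 2 fixes notation and defines the memory time. Section 3 proves that a model which fits a short window also fits the process under every control of its past. Section 4 turns this into a learning protocol (Theorem 2). Section 5 proves the lower bound and the noise threshold (Theorems 3 and 4), and Sec. 6 discusses limitations.

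## 2 Background on Multi-Time Processes

### 2.1 Process tensors and strategies

The system has dimension $d\ge2$. Step $j$ receives it on an input leg $\mathfrak i_j$ and returns it on an output leg $\mathfrak o_j$. We write $(u,b]$ for the steps $u+1,\dots,b$ and their legs, and order tensor factors from early to late.

A *comb* on $(u,b]$ is an operator $C_b\ge0$ with truncations $C_{b-1},\dots,C_u=1$ such that
$$\operatorname{Tr}_{\mathfrak o_j}C_j=C_{j-1}\otimes\mathbb I_{\mathfrak i_j}.$$
Thus $C_j=d^{-(b-j)}\operatorname{Tr}_{(j,b]}C_b$. We denote the set of combs by $\mathcal C(u,b)$. Mixtures of combs, and products of combs on adjacent intervals, are combs. A $k$-step process tensor is a comb $\Upsilon=\Upsilon_k$ on $(0,k]$, with truncations $\Upsilon_u$. Initial system–environment correlations are included by letting the first step ignore its input.

A *strategy* on $(0,b]$ is an operator $T_b$ with truncations
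$$T_j=\Theta_j\otimes\mathbb I_{\mathfrak o_j}\ge0,\qquad \operatorname{Tr}_{\mathfrak i_j}\Theta_j=T_{j-1},\qquad T_0=1 .$$
Adaptive experiments correspond exactly to families $T^x\ge0$ that sum to a strategy, with outcome probabilities $\operatorname{Tr}[T^x\Upsilon]$ [2]. For Hermitian $X$, the strategy norm [2, 14] is
$$\|X\|_\diamond=\max\{\operatorname{Tr}[\Lambda X]:\ -T\le\Lambda\le T,\ T\text{ a strategy}\}.$$
The strategy distance $D(\Upsilon,\Upsilon')=\frac12\|\Upsilon-\Upsilon'\|_\diamond$ is the largest total variation distance that any experiment can produce. It bounds the trace distance of the normalised Choi states from above.

Let $X,K,K'$ act on $(0,u]$, and let $C\in\mathcal C(u,b)$. Tracing out $\mathfrak o_b,\mathfrak i_b,\mathfrak o_{b-1},\dots$ in turn gives
$$\operatorname{Tr}[T_b(X\otimes C)]=\operatorname{Tr}[T_uX],\qquad \operatorname{Tr}[T_bK\Upsilon_bK']=\operatorname{Tr}[T_uK\Upsilon_uK'].\tag{1}$$
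In particular, every comb on $(0,b]$ has trace one against every strategy. The positive map $\Lambda\mapsto\operatorname{Tr}_{(u,b]}[\Lambda(\mathbb I\otimes C)]$ sends $T_b$ to $T_u$, so
$$\|X\otimes C\|_\diamond\le\|X\|_\diamond .\tag{2}$$
If $-T\le\Lambda\le T$, then $\Lambda=\sqrt T Z\sqrt T$ with $\|Z\|_\infty\le1$. For $P\ge0$ and any $K$, the Cauchy–Schwarz inequality therefore gives
$$|\operatorname{Tr}[\Lambda KP]|^2\le\operatorname{Tr}[TKPK^\dagger]\,\operatorname{Tr}[TP].\tag{3}$$

Given a strategy $S$ on $(0,a]$, the *window marginals* are
$$M_u=\operatorname{Tr}_{(0,a]}[S\,\Upsilon_u],\qquad a\le u\le b .\tag{4}$$
They are the truncations of the comb $M_b\in\mathcal C(a,b)$.

### 2.2 Temporal classical shadows

As in Ref. [3], each run applies a known, informationally complete instrument $\{\mathcal A_x\}$ from $\mathfrak o_j$ to $\mathfrak i_{j+1}$, for $j=0,\dots,k$. Here $\mathfrak o_0$ carries a fixed state and $\mathfrak i_{k+1}$ is discarded. The label $x$ includes any random setting.

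Let $\hat{\mathcal A}_x$ be the Choi operators. Choose Hermitian duals $\Delta_x$ and $\kappa\ge1$ with
$$\sum_x\operatorname{Tr}[\hat{\mathcal A}_x^{\mathrm T}W]\,\Delta_x=W\ \text{ for all }W,\qquad\|\Delta_x\|_\infty\le\kappa .$$
Noisy instruments are allowed. Measuring and re-preparing with a state 2-design gives $\kappa=d^3$.

For a window $(a,b]$ of length $\ell$, define the snapshot
$$Y=d^{-1}\operatorname{Tr}_{\mathfrak o_a,\mathfrak i_{b+1}}[\Delta_{x_a}\otimes\cdots\otimes\Delta_{x_b}].$$
Let $W$ be $\Upsilon_b$ contracted with the outcome-averaged instruments before time $a$. The duality relation gives $\mathbb E[\bigotimes_j\Delta_{x_j}]=W\otimes\mathbb I_{\mathfrak i_{b+1}}$. Hence $\mathbb EY=M_b$, where $S$ is the strategy formed by those averaged instruments.

We also have $\|Y\|_\infty\le d\kappa^{\ell+1}$. The matrix Hoeffding inequality [15] states that a sum of $N$ independent, centred Hermitian $n\times n$ matrices of norm at most $R$ has norm at least $t$ with probability at most $2ne^{-t^2/(8NR^2)}$. The mean $\bar Y$ of $N$ snapshots therefore obeys
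$$\Pr\big[\|\bar Y-M_b\|_\infty\ge\tau\big]\le2d^{2\ell}\exp\!\Big(-\frac{N\tau^2}{32\,d^2\kappa^{2\ell+2}}\Big).\tag{5}$$

### 2.3 Memory time

**Definition.** A process has *memory time* $\xi$ if, for each $b\le k$, there are a probability distribution $w_b$ and combs $C_{v,b}\in\mathcal C(v,b)$ such that
$$\Upsilon_b=\sum_{v=0}^{b-1}w_b(v)\,\Upsilon_v\otimes C_{v,b},\qquad\sum_{v<b-m}w_b(v)\le e^{-m/\xi}\quad(m=0,1,\dots).\tag{6}$$

We think of $v$ as the last time at which the environment was renewed. Mixtures over a random memory length are familiar in classical probability [16]. Equation (6) does not limit the coherence of the system itself, which the control can carry across any renewal. Three kinds of environment satisfy it.

**(i) Resetting environments.** Suppose each system–environment step has the form $\gamma\mathcal W^0_j+(1-\gamma)\mathcal W^1_j$, where both maps are channels and $\mathcal W_j^0$ discards the incoming environment. This is a Doeblin condition [17]. Let $v+1$ be the last step up to $b$ at which $\mathcal W^0$ acts, with $v=0$ if there is none. Then Eq. (6) holds with $e^{-1/\xi}=1-\gamma$, whatever the dimension or time dependence. For instance, the three-qubit environment of Ref. [3] has $\gamma\ge p^3$ if each of its qubits is fully depolarised with probability $p$ per step.

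**(ii) Continuous relaxation.** Take a time-independent Lindbladian on the system and a finite environment, which replaces each environment site by a fixed state at a positive rate. In the jump expansion of one step, keep the term in which each site is replaced once, at times $s_1<s_2<\cdots$. Its Choi operator is $\int J(s)\,ds$, with $J$ continuous and positive. By continuity, the kernel of this integral lies in the kernel of $J(0)$. The integral therefore dominates a positive multiple of $J(0)$, which discards the incoming environment. So (i) applies, with $\gamma>0$ independent of $k$.

**(iii) Large environments with local noise.** These are treated in Sec. 5.2.

## 3 From Window Marginals to the Whole Process

The blocks $C_{v,b}$ cannot be measured directly. A window begins with the environment in a state that generally differs both from its renewed state and from the state left by a later experiment. In this section we show that this does not matter: *any* blocks that fit the window will serve.

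### 3.1 A divergence adapted to strategies

Fix a strategy $T$. Let $X,\sigma\ge0$ act on $(0,u]$, with $\operatorname{supp}X\subseteq\operatorname{supp}\sigma$. Choose $K_0$ with $K_0\sigma=X$ and put
$$Q_u(X|\sigma)=\operatorname{Tr}[T_uK_0\sigma K_0^\dagger]=\operatorname{Tr}[T_uX\sigma^{-1}X].$$
This is the geometric Rényi quantity of order two, weighted by $T$. Its convexity goes back to Lieb and Ruskai [18], and its linear dependence on the input was exploited for channels in Ref. [19]. Multiplication by $K_0$ is the type of recovery map associated with the Belavkin–Staszewski entropy [7, 20].

For every operator $K$,
$$\operatorname{Tr}[T_u(K_0-K)\sigma(K_0-K)^\dagger]=Q_u(X|\sigma)-\Big(2\operatorname{Re}\operatorname{Tr}[T_uKX]-\operatorname{Tr}[T_uK\sigma K^\dagger]\Big).\tag{7}$$
The left side is non-negative and vanishes at $K=K_0$. Hence $Q_u$ is the maximum over $K$ of the bracket, which is linear in $(X,\sigma)$. We obtain the following properties.

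- **(Q1)** $Q_u$ is homogeneous and subadditive in the pair $(X,\sigma)$, and is non-increasing in $\sigma$.
- **(Q2)** $Q_u(X|cX)=\operatorname{Tr}[T_uX]/c$ for $c>0$.
- **(Q3)** $Q_u(X\otimes C\,|\,\sigma\otimes C)=Q_v(X|\sigma)$ for $C\in\mathcal C(v,u)$. This follows from Eq. (1).
- **(Q4)** Let $X_u,\sigma_u$ be multiples of combs, with truncations $X_v,\sigma_v$. If $K_u\sigma_u=X_u$ and $K_v\sigma_v=X_v$, then
$$\operatorname{Tr}[T_u(K_u-K_v)\sigma_u(K_u-K_v)^\dagger]=Q_u(X_u|\sigma_u)-Q_v(X_v|\sigma_v).$$

For (Q4), set $K=K_v$ in Eq. (7) and apply Eq. (1) to the bracket. This identity takes the place of classical conditioning. It shows that $Q$ never decreases in time, and that when $Q$ barely grows, one operator $K_v$ relates the two processes at later times too.

### 3.2 The local-to-global theorem

An *$(L,\eta)$-family at $u$* is a list of operators $B_v=w_vC_v$, indexed by $\max(0,u-L)\le v<u$. Here $C_v\in\mathcal C(v,u)$, $w_v\ge0$, and the total weight satisfies $1-\eta\le\sum_vw_v\le1$.

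**Theorem 1.** *Let $L\ge1$ be an integer, $0<\eta\le1$ and $a=\max(0,b-3L)$. Let $\Upsilon_b$ be a comb, and let $M_u$ be its window marginals for any one strategy on $(0,a]$. Suppose that:*

1. *for each $u\le b$, some $(L,\eta)$-family at $u$ satisfies $\Upsilon_u\ge\sum_v\Upsilon_v\otimes B_{v,u}$;*
2. *an $(L,\eta)$-family $\tilde B$ at $b$ satisfies $M_b\ge\sum_vM_v\otimes\tilde B_v$.*

*Then*
$$\Big\|\Upsilon_b-\sum_v\Upsilon_v\otimes\tilde B_v\Big\|_\diamond\le8\sqrt L\,\eta^{1/4}.$$

The bound contains no dimension and no inverse eigenvalue.

**Proof.** If $a=0$, then $M_u=\Upsilon_u$. The difference is positive and has trace at most $\eta$ against every strategy, so the claim holds.

Now let $a=b-3L$ and $t=b-L$. Fix a strategy $T=T_b$ and an operator $\Lambda$ with $-T\le\Lambda\le T$.

*Step 1: a reference process.* For $a<s\le a+L$ and $u\ge s$, put $M_{s,u}=d^{-(s-a)}\operatorname{Tr}_{(a,s]}M_u\in\mathcal C(s,u)$. Define
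$$F_u=\sum_{a<s\le\min(u,\,a+L)}\Upsilon_s\otimes M_{s,u}.$$
Each term is the process with its memory cut at time $s$. For $u\ge a+L$, the operators $F_u/L$ are the truncations of one comb.

Contract hypothesis 1 over $(0,s]$ in the way that defines $M_{s,u}$, and drop the positive terms with $v<s$. This gives $M_{s,u}\ge\sum_{v\ge s}M_{s,v}\otimes B_{v,u}$. Taking a partial trace of hypothesis 2 gives $M_{s,b}\ge\sum_vM_{s,v}\otimes\tilde B_v$. Tensoring with $\Upsilon_s$ and summing over $s$ yields
$$F_u\ge\sum_vF_v\otimes B_{v,u}\quad(a+L<u\le b),\qquad F_b\ge\sum_vF_v\otimes\tilde B_v .\tag{8}$$

Set $\lambda=L\sqrt\eta$. For $u\ge a+L$, define
$$\sigma_u=F_u+\lambda\Upsilon_u,\qquad q_u=Q_u(\Upsilon_u|\sigma_u),$$
and choose $K_u$ with $K_u\sigma_u=\Upsilon_u$. By (Q4), $q_u$ is non-decreasing.

*Step 2: the divergence is bounded.* Put $G_u=\Upsilon_u$ for $a<u\le a+L$, and $G_u=\sum_vG_v\otimes B_{v,u}$ for later $u$. Induction using hypothesis 1 and Eq. (8) gives
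$$0\le G_u\le\Upsilon_u,\qquad G_u\le F_u .$$
By Eq. (1), induction also gives $\operatorname{Tr}[T_uG_u]\ge(1-\eta)^{u-a-L}$ for $u\ge a+L$. Since $t=a+2L$, we get $\operatorname{Tr}[T_t(\Upsilon_t-G_t)]\le L\eta$.

Now $\sigma_t\ge G_t+\lambda(\Upsilon_t-G_t)$. Properties (Q1) and (Q2) give
$$q_t\le1+L\eta/\lambda\le2 .\tag{9}$$

*Step 3: the divergence barely grows.* Let $t<u\le b$, and put $E_u=\Upsilon_u-\sum_v\Upsilon_v\otimes B_{v,u}$. Then $E_u\ge0$ and $\operatorname{Tr}[T_uE_u]\le\eta$. Every $v$ in the sum exceeds $a+L$, and Eq. (8) gives
$$\sigma_u\ge\sum_v\sigma_v\otimes B_{v,u}+\lambda E_u .$$
By (Q1)–(Q3) and the monotonicity of $q$,
$$q_u\le\sum_vw_vq_v+\eta/\lambda\le q_{u-1}+\eta/\lambda .$$
Consequently
$$q_u-q_t\le L\eta/\lambda=\sqrt\eta\qquad(t\le u\le b).\tag{10}$$

*Step 4: transferring the fit.* Write $K=K_t$. Equation (1) gives $\operatorname{Tr}[T_uK\sigma_uK^\dagger]=q_t$ for all $u\ge t$. Let $t\le u\le b$ and $C\in\mathcal C(u,b)$, with $C=1$ if $u=b$. We have
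$$\Upsilon_u-KF_u=(K_u-K)\sigma_u+K\lambda\Upsilon_u .$$
Apply Eq. (3) to each term after tensoring with $C$. For the first term use (Q4) and $\operatorname{Tr}[T_u\sigma_u]=L+\lambda\le2L$. For the second use $\lambda\Upsilon_u\le\sigma_u$. With Eqs. (9) and (10), this gives
$$\big|\operatorname{Tr}[\Lambda((\Upsilon_u-KF_u)\otimes C)]\big|\le\sqrt{2L(q_u-q_t)}+\sqrt{q_t\lambda}\le2\sqrt{2L}\,\eta^{1/4}.\tag{11}$$

Next let $P=F_b-\sum_vF_v\otimes\tilde B_v$. By Eq. (8), $0\le P\le\sigma_b$, and $\operatorname{Tr}[TP]\le L\eta$. Equation (3) gives
$$|\operatorname{Tr}[\Lambda KP]|\le\sqrt{q_tL\eta}\le\sqrt{2L}\,\eta^{1/4}.\tag{12}$$

Every index $v$ of $\tilde B$ is at least $t$, so $K$ acts on none of the legs of $\tilde B_v$. Therefore
$$\Upsilon_b-\sum_v\Upsilon_v\otimes\tilde B_v=(\Upsilon_b-KF_b)-\sum_v(\Upsilon_v-KF_v)\otimes\tilde B_v+KP .$$
By Eqs. (11) and (12), its trace against $\Lambda$ has modulus at most $5\sqrt{2L}\,\eta^{1/4}\le8\sqrt L\,\eta^{1/4}$. Maximising over $T$ and $\Lambda$ completes the proof. ∎

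## 4 Reconstructing a Process from Its Shadows

### 4.1 Making the marginals well conditioned

Theorem 1 requires an operator inequality, whereas shadows give additive errors on marginals that may be singular. We resolve this by adding a little noise in post-processing. Depolarising each step independently at an inverse-polynomial rate would guarantee only quasi-polynomially small eigenvalues. We use a single burst of noise instead.

Fix a window $(a,b]$ of length $\ell$, and $0<\eta<1$. Let $\mathcal D_j$ replace the two legs of step $j$ by $\mathbb I/d^2$. This is an average over local unitaries on those legs, so it is positive and unital and it preserves combs.

Draw independent bits $c_{a+1},\dots,c_b$, with $\Pr[c_{a+1}=1]=\eta$ and $\Pr[c_j=1]=1/6$ for later $j$. Apply $\mathcal D_j$ exactly when $c_{a+1}=\dots=c_j=1$, and call the averaged map $\mathcal P$. Write $\Upsilon^\sharp_u$ for the truncations of $\mathcal P(\Upsilon_b)$, and $M^\sharp_u$ for their window marginals. Then $M^\sharp_b=\mathcal P(M_b)$.

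**Lemma.** *Let $\Upsilon$ have memory time $\xi\ge1$. Then:*

1. $\|\Upsilon_u^\sharp-\Upsilon_u\|_\diamond\le2\eta$ *for all $u\le b$;*
2. $M_b^\sharp\ge\eta(6d)^{-\ell}\,\mathbb I$;
3. *each $\Upsilon_u^\sharp$ decomposes over the $\Upsilon_v^\sharp$ as in Eq. (6), with weight at most $6e^{-m/(2\xi)}$ on $v<u-m$.*

**Proof.** With probability $1-\eta$ nothing is applied, which proves the first claim. With probability $\eta\,6^{-(\ell-1)}$ the whole window is replaced by $\mathbb I/d^\ell$, which proves the second.

For the third, draw times $u=u_0>u_1>\cdots$ with $u_{n+1}\sim w_{u_n}$, independently of the bits. Stop at the first $n\ge1$ for which $u_n\le a$ or $c_{u_n+1}=0$, and put $v=u_n$. For any fixed bits, iterating Eq. (6) expresses $\Upsilon_u$ as the average over such paths of
$$\Upsilon_v\otimes C_{u_n,u_{n-1}}\otimes\cdots\otimes C_{u_1,u_0}.$$
Whether we stop on a given path depends only on bits with index above $v$. Those bits also determine the noise on $(v,u]$, since either $v\le a$ or $c_{v+1}=0$. The earlier bits keep their distribution, and averaging over them turns $\Upsilon_v$ into $\Upsilon_v^\sharp$. This gives the decomposition.

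For the tail, let $z=e^{1/(2\xi)}$. Each increment $h=u_n-u_{n+1}$ satisfies, conditionally on the earlier ones,
$$\mathbb Ez^h=1+(z-1)\sum_{m\ge0}z^m\Pr[h>m]\le1+\frac{z-1}{1-z^{-1}}=1+z<3 .$$
Each continuation of the path requires a fresh bit of bias $1/6$ to equal one. Thus $\mathbb Ez^{u-v}\le\sum_{n\ge1}3^n6^{-(n-1)}=6$, and Markov's inequality finishes the proof. ∎

### 4.2 The protocol and its guarantee

Given $\xi\ge1$, an accuracy $\varepsilon\le1/2$ and a failure probability $\delta$, set
$$\eta=(\varepsilon/7)^4k^{-6},\qquad\nu=\eta/6,\qquad L=\min\{k,\lceil2\xi\ln(36/\eta)\rceil\}.$$
Collect $N$ runs as in Sec. 2.2. For each $b=1,\dots,k$, take $a=\max(0,b-3L)$ and proceed as follows.

1. Compute $\hat M_b=\mathcal P(\bar Y)$ for the window $(a,b]$, and put $\hat M_v=d^{-(b-v)}\operatorname{Tr}_{(v,b]}\hat M_b$.
2. Find a feasible point within $\nu$ of the optimum of the semidefinite program
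$$\max\ \sum_vw_v\quad\text{subject to}\quad w_v\ge0,\quad B_v\in w_v\,\mathcal C(v,b),\quad\sum_v\hat M_v\otimes B_v\le\hat M_b ,\tag{13}$$
where $\max(0,b-L)\le v<b$.
3. Divide the solution by its total weight, obtaining $\hat w_b(v)\hat C_{v,b}$.

The output is $\hat\Upsilon=\hat\Upsilon_k$, defined by
$$\hat\Upsilon_0=1,\qquad\hat\Upsilon_b=\sum_v\hat w_b(v)\,\hat\Upsilon_v\otimes\hat C_{v,b}.\tag{14}$$
It is a mixture of products of combs, so it is positive and causal.

**Theorem 2.** *Let $\Upsilon$ have memory time $\xi\ge1$. With*
$$N=\Big\lceil1152\,d^2\kappa^2\eta^{-4}(6d\kappa)^{6L}\ln\frac{2kd^{6L}}{\delta}\Big\rceil\le\Big(\frac k\varepsilon\Big)^{O(\xi\log(d\kappa))}\log\frac2\delta$$
*runs, the protocol returns a process tensor with $D(\Upsilon,\hat\Upsilon)\le\varepsilon$, with probability at least $1-\delta$. The classical running time is polynomial in $N$. For 2-design instruments the exponent is $O(\xi\log d)$.*

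**Proof.** Put $\tau=\nu\eta(6d)^{-3L}$. By Eq. (5) and a union bound, with probability at least $1-\delta$ all $k$ windows satisfy $\|\bar Y-M_b\|_\infty\le\tau$. Assume this and fix $b$.

The map $\mathcal P$ is positive and unital, so $\|\hat M_b-M_b^\sharp\|_\infty\le\tau$. Part 2 of the Lemma converts this into a relative error, and partial traces preserve it:
$$(1-\nu)M_v^\sharp\le\hat M_v\le(1+\nu)M_v^\sharp\qquad(a\le v\le b).\tag{15}$$

By part 3, the blocks of length at most $L$ in the decomposition of each $\Upsilon^\sharp_u$ have weight at least $1-\nu$. If $L=k$, they have weight one. Thus $\Upsilon^\sharp$ satisfies hypothesis 1 of Theorem 1. Contracting the past shows that its blocks at time $b$ obey $\sum_vM_v^\sharp\otimes B_{v,b}\le M_b^\sharp$.

Let $\alpha=(1-\nu)/(1+\nu)\ge1-2\nu$. By Eq. (15), the blocks $\alpha B_{v,b}$ are feasible for (13), with value at least $1-3\nu$. The computed solution $B^*$ therefore has value at least $1-4\nu$. By Eq. (15) again, $\tilde B=\alpha B^*$ satisfies
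$$\sum_vM_v^\sharp\otimes\tilde B_v\le M_b^\sharp .$$
Its weight is at least $1-6\nu=1-\eta$, and taking the trace shows that it is at most one. This is hypothesis 2.

We now apply Theorem 1 to $\Upsilon^\sharp$. Normalising $\tilde B$ costs at most $\eta$. Replacing $\Upsilon^\sharp$ by $\Upsilon$ costs at most $4\eta$, by part 1 of the Lemma and Eq. (2). Hence
$$\Big\|\Upsilon_b-\sum_v\hat w_b(v)\,\Upsilon_v\otimes\hat C_{v,b}\Big\|_\diamond\le13\sqrt L\,\eta^{1/4}.$$
Let $e_b=\|\Upsilon_b-\hat\Upsilon_b\|_\diamond$. Equations (2) and (14) give
$$e_b\le\max_{v<b}e_v+13\sqrt L\,\eta^{1/4}.$$
Since $L\le k$, we conclude that $D(\Upsilon,\hat\Upsilon)\le\frac{13}2k^{3/2}\eta^{1/4}\le\varepsilon$.

The asymptotic form of $N$ follows from $L=O(\xi\log(k/\varepsilon))$. Each program has size $d^{O(L)}$ and a bounded feasible set. By Eq. (15) and part 2 of the Lemma, small multiples of the identity are strictly feasible, with margin $\eta\,d^{-O(L)}$. The ellipsoid method [21] therefore solves it in time polynomial in $d^L$ and $\log(1/\eta)$. ∎

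### 4.3 Recovering high-weight observables

On the success event, every observable $\Lambda$ with $-T\le\Lambda\le T$ for some strategy $T$ satisfies
$$|\operatorname{Tr}[\Lambda(\Upsilon-\hat\Upsilon)]|\le2\varepsilon .$$
This holds simultaneously for all such observables, including those chosen after seeing the model. They include dynamical decoupling sequences, feedback protocols, and the normalised correlator $\langle X\Phi^+\cdots\Phi^+Y\rangle$. That correlator acts on all $2k$ legs, so the direct shadow bound for it is exponential in $k$. For processes with bounded memory time, the question raised in Ref. [3] thus has a positive answer that needs no new measurement ensemble.

The predictions are also efficient to compute. For a given sequence of operations, Eq. (14) expresses the unnormalised system state after step $b$ through the states at the previous $L$ times. The whole sequence takes at most $kL$ contractions of size $d^{O(L)}$.

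## 5 Correlated Noise and the Limits of Learning

The lower bounds below allow any protocol, with adaptivity, interleaved runs and unlimited quantum memory. They adapt the combination locks of reinforcement learning [22].

In each construction, the process measures its inputs in the computational basis and outputs basis states. The learner's quantum state is then determined by the classical transcript of inputs and outputs. We can therefore couple its executions on two processes so that they agree until an output differs. If the processes are more than $2\varepsilon$ apart and the learner succeeds on each with probability $2/3$, the executions must differ with probability at least $1/3$.

### 5.1 The exponent is optimal

**Theorem 3.** *Let $\xi\ge1$, $\varepsilon\le1/8$ and $k\ge\xi\ln(k/\varepsilon)$. Any protocol that learns all processes of memory time $\xi$ to strategy distance $\varepsilon$, with success probability $2/3$, needs*
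$$N\ge\frac1{12\varepsilon}\Big(\frac{k}{8\varepsilon\,\xi\ln(k/\varepsilon)}\Big)^{\xi\ln d}$$
*runs. This holds even when the environment is one classical bit.*

**Proof.** Let $x\ge1$ be the quantity in parentheses, and put $n=\lfloor\xi\ln x\rfloor+1$. Since $\xi\ln(8\xi\ln(k/\varepsilon))\ge1$, we have $n\le\xi\ln(k/\varepsilon)\le k$. Form $m=\lfloor k/n\rfloor\ge k/(2n)$ consecutive blocks of $n$ steps. Then
$$m\,e^{-(n-1)/\xi}\ge\frac{k}{2nx}\ge4\varepsilon ,$$
so we can choose $f\le1$ such that $\chi=fe^{-(n-1)/\xi}$ satisfies $m\chi=4\varepsilon$.

For a secret $y\in\{1,\dots,d\}^n$, define a lock with one memory bit.

- Before every step, the bit is reset to zero with probability $1-e^{-1/\xi}$.
- At the first step of a block, the bit is set to one if the input is $y_1$, and to zero otherwise.
- At the $j$th step of a block, for $j>1$, it is set to zero if the input differs from $y_j$.
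- If the bit is one at the end of the block, the last output is $1$ with probability $f$. All other outputs are $0$.

By Sec. 2.3(i), the lock has memory time $\xi$. Compare it with the null process, which always outputs $0$. Entering $y$ in every block produces a $1$ with probability
$$1-(1-\chi)^m\ge1-e^{-4\varepsilon}>2\varepsilon ,$$
so the two processes are more than $2\varepsilon$ apart.

Choose $y$ uniformly. In the null execution, the learner's inputs are independent of $y$ and of the lock's internal randomness. Each of the $Nm$ blocks therefore separates the coupled executions with probability at most $d^{-n}\chi$. Hence $4\varepsilon Nd^{-n}\ge1/3$, and $d^n\ge x^{\xi\ln d}$ gives the claim. ∎

At fixed $\varepsilon$, Theorems 2 and 3 show that the optimal exponent of $k$ is $\Theta(\xi\log d)$.

The same construction separates our guarantee from learning the Choi state. Remove the resets and take $n=k$ and $f=1$. The normalised Choi state is then classical, with independent uniform inputs and one non-constant output bit, of bias $d^{-k}$. Every conditional mutual information between disjoint sets of steps is at most the binary entropy of $d^{-k}$. The decay hypothesis of Ref. [8] thus holds with constants independent of $k$. Yet the lock is at strategy distance one from the null process, and learning it takes at least $d^k/3$ runs.

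### 5.2 A threshold for large environments

Let the environment have any finite number of sites and any initial state. Before each step, every site is independently replaced by a fixed state with probability $p\in(0,1)$. Otherwise it undergoes an arbitrary single-site channel. Local depolarising noise is an example.

We say that the dynamics has *range* $r$ if the following holds at each step $j$. Every site $y$, and also the system $\mathsf S$, has a set $\Gamma_j(y)$ of at most $r$ environment sites. For every set $A$ of sites, the joint output on $\mathsf S$ and $A$ depends only on the input on $\mathsf S$ and on $\bigcup_{y\in A\cup\{\mathsf S\}}\Gamma_j(y)$. One layer of two-body channels, in any geometry, has range two.

Percolation and branching arguments of this kind are well known for noisy computation [23, 24]. Here they locate the boundary of efficient learning.

**Theorem 4.**

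*(a) If $r(1-p)<1$, every such process has a memory time depending only on $r$ and $p$. It can therefore be learned with runs and time polynomial in $k/\varepsilon$, independently of the size of the environment.*

*(b) If $r(1-p)>1$, there is $\varepsilon_0>0$, depending only on $r$ and $p$, such that learning all such processes to distance $\varepsilon_0$ requires $e^{\Omega(k)}$ runs.*

**Proof of (a).** Fix $b$ and work backwards from $A_b=\varnothing$. Let $A_{j-1}$ consist of the sites of $\bigcup_{y\in A_j\cup\{\mathsf S\}}\Gamma_j(y)$ that are not replaced just before step $j$. By induction, once the replacements before steps $j+1,\dots,b$ are fixed, those steps depend on the earlier environment only through $A_j$.

Let $v$ be the largest $j<b$ with $A_j=\varnothing$, or zero if there is none. Given these later replacements, the steps $(v,b]$ form a comb of their own. The value of $v$ is determined by the same replacements. The earlier ones are independent of them and average to $\Upsilon_v$. This proves the decomposition in Eq. (6).

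For the tail, let $X_n=|A_{b-n}|$ and $\mu=r(1-p)$. Given the exploration so far and $X_n=x$, the variable $X_{n+1}$ is stochastically dominated by $\mathrm{Bin}(r(x+1),1-p)$. Define $V(0)=0$ and $V(x)=x+c$ for $x\ge1$, with $c>0$. Then the conditional mean of $V(X_{n+1})$ is at most
$$g(x)=\mu(x+1)+c\,(1-p^{r(x+1)}).$$
The inequality $g(x)<x+c$ is equivalent to
$$\mu<(1-\mu)x+c\,p^{r(x+1)}.$$
It holds for $x>\mu/(1-\mu)$, and a large enough $c$ makes it hold for the finitely many remaining integers $x\ge0$. Also $g(x)/(x+c)\to\mu<1$. Therefore
$$\rho=\sup_{x\ge0}\frac{g(x)}{x+c}<1 .$$
Iterating from $X_0=0$ gives $\mathbb E[V(X_m);\,X_1,\dots,X_m\ge1]\le c\rho^m$. Since $V\ge c$ on this event, $\Pr[b-v>m]\le\rho^m$. We may take $\xi=\max\{1,1/\ln(1/\rho)\}$ and apply Theorem 2.

**Proof of (b).** Place classical bits, initially zero, on the non-root vertices of an $r$-ary tree of depth $k$. The noise resets bits to zero. Let $h=\lfloor k/2\rfloor$ and $n=k-h$, and choose a secret $y\in\{1,\dots,d\}^n$.

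At step $j$, each site becomes the OR of its children. In addition, all sites are set to one if $j\le n$ and the input differs from $y_j$. At step $k$, the system outputs the OR of the root's children. All earlier outputs are zero. The null process ignores its inputs and sets all sites to one at step $n$, and is otherwise the same. Both processes have range $r$.

Let $\pi_g$ be the probability that a branching process with offspring law $\mathrm{Bin}(r,1-p)$ survives for $g$ generations. Then $1-\pi_{g+1}=\phi(1-\pi_g)$, where $\phi(x)=(p+(1-p)x)^r$. Since $r(1-p)>1$, the sequence decreases to a limit $\pi_\infty>0$. Strict convexity of $\phi$ gives
$$\omega=\phi'(1-\pi_\infty)<1,\qquad\pi_g-\pi_\infty\le\omega^g .$$

The null process outputs $1$ with probability $\pi_h$. The lock never outputs $1$ on input $y$, so the two are at distance at least $\pi_\infty$. On any other input, let $j\le n$ be the last incorrect position. The lock then outputs $1$ with probability $\pi_{k-j}\in[\pi_\infty,\pi_h]$, which is within $\omega^h$ of the null value.

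For uniform $y$, each run therefore separates the coupled executions with probability at most $d^{-n}+\omega^h$. Taking $\varepsilon_0=\pi_\infty/3$ gives
$$N\ge\frac{1}{3(d^{-n}+\omega^h)}=e^{\Omega(k)}.\qquad∎$$

## 6 Discussion

Local randomised instruments suffice to learn a process with finite memory time against all coherent, adaptive experiments. The estimate is a physical process tensor obtained by convex optimisation. Its cost is polynomial in the duration and does not otherwise depend on the size of the environment.

The result is asymptotic, and we report no experiments or simulations. At fixed accuracy, our exponent of $k$ is $72\,\xi\ln(6d\kappa)+24$ up to logarithmic factors in $N$, against the lower bound $\xi\ln d$. The stated shot count is therefore far from practical, and the optimal constant remains open. The protocol also assumes characterised instruments and a known upper bound on $\xi$.

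The threshold in Theorem 4 is a worst-case statement. Its hard instances use an exponentially large environment that is directly driven by the system. We have not settled the critical case $r(1-p)=1$, and particular geometries may be learnable with less noise. An especially interesting case is unitary dynamics on a large environment with weak depolarising noise, where fresh qubits enter only through the system.
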